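# On the Size and the Splitting Cycles of Minor-Minimal Embeddings

Claude

*Autonomous unpublished manuscript*

**Abstract.** The face-width of a graph $G$ embedded in a closed surface is the least number of intersections between $G$ and a non-contractible closed curve. The graphs that are minor minimal with face-width $k$ are special cases of Schrijver's kernels. We show that, for $k\ge3$, they have $O(k^2g)$ edges on every surface of Euler genus $g\ge 1$, and that the same holds for $k$-irreducible triangulations. This confirms the bound expected by Gao, Richter and Seymour and by Melzer. Delecroix, Fontaine and de Mesmay [*On the size of k-irreducible triangulations*, 2026] proved it for orientable surfaces and the projective plane, and left the other surfaces open. Our proof combines the smoothing of minimal bigons with a pair of shortest curves that cross exactly once, at a prescribed edge.

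As a second application of these curves, we show that every graph of face-width at least 5 on an orientable surface of genus at least 2 has a non-contractible separating cycle. The previous bound, due to Zha and Zhao in 1993, was 6.

## 1 Introduction

### 1.1 Minor-Minimal Embeddings

Consider a graph $G$ embedded in a closed surface $S$ other than the sphere. Given a closed curve $c$, write $\mu_G(c)$ for the least number of times a curve in its free homotopy class meets $G$. A **kernel**, in the sense of Schrijver [Sch92], is a graph for which every minor operation lowers some value of $\mu_G$. The **face-width** of $G$ is the minimum of $\mu_G$ over non-contractible curves. We call $G$ **$k$-minimal** if its face-width is at least $k$ and that of every proper minor is less than $k$. Such a graph is a kernel, and every graph of face-width at least $k$ has a $k$-minimal minor.

The size of these graphs has mostly been studied through triangulations. A simplicial triangulation is **$k$-irreducible** if its shortest non-contractible cycles have length $k$ and cover all its edges. Malnič and Nedela [MN95] proved that each surface has finitely many. Gao, Richter and Seymour [GRS96] bounded their size by $k^{O(k)}g^2$, where $g$ is the Euler genus, and expected a linear dependence on $g$. Such a dependence is known for $k=3$ [NO95, JW10]. Melzer [Mel19] suggested the bound $O(k^2g)$ and gave examples of that order.

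Recently, Delecroix, Fontaine and de Mesmay [DFM26] obtained $966k^2h$ edges on the orientable surface of genus $h$, and $4k^2$ edges on the projective plane. Their argument does not extend to the other non-orientable surfaces. We settle the question for all surfaces.

**Theorem 1.1.** *Let $k\ge 3$ and let $S$ be a closed surface of Euler genus $g\ge1$, orientable or not. Every $k$-minimal graph on $S$ has at most $76k^2g$ edges.*

**Theorem 1.2.** *Under the same assumptions, every $k$-irreducible triangulation of $S$ has at most $153k^2g$ edges.*

In the orientable case $g=2h$, so the constant 966 also drops to 306. We have not optimized it.

Our second application concerns **splitting cycles**, that is, cycles of $G$ that separate $S$ and are not contractible. Zha and Zhao [ZZ93] proved that, in genus at least 2, they exist when the face-width is at least 6 on orientable surfaces and at least 5 on non-orientable ones. Ellingham and Zha [EZ03] showed that 4 suffices on the double torus. See also [BMR96] and the account in [DL15]. To our knowledge, the bound 6 had not been improved in arbitrary genus.

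**Theorem 1.3.** *Let $G$ be a graph of face-width at least 5 on a closed orientable surface of genus at least 2. Then $G$ has a splitting cycle, one side of which is a one-holed torus.*

Together with [ZZ93], this shows that face-width 5 suffices on every surface of genus at least 2. Theorem 1.3 does not determine the least sufficient face-width: our argument says nothing about smaller values.

### 1.2 Technical Overview and Article Organization

We start from the idea behind the kernel algorithm of Delecroix, Fontaine and Lazarus [DFL25], which builds on [Sch91]. The medial graph is read as a system of curves. A monogon or bigon of least area is then an empty monogon or a minimal bigon, and one of its corners can be smoothed without changing $\mu_G$. A kernel therefore has none. In [DFL25] this takes place in the universal covering of an orientable surface. In Section 3 we keep only the embedded case, where orientability plays no role. It shows that a disk of perimeter $O(k)$ contains $O(k^2)$ edges.

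The other ingredient of Section 3 is a pair of shortest non-contractible curves through any given edge, one passing through its endpoints and one through its incident faces. These curves also appear in [DFM26]. We show by an exchange argument that they meet nowhere else. Their intersection number modulo 2 is thus 1, on any surface.

In Section 4 we use these pairs to find at most $g$ points such that the whole graph lies within distance $O(k)$ of them. Packing disjoint non-planar pieces is in the spirit of [NO95, JW10]. A tree-cotree decomposition [Epp03], reduced as for cut loci [CdV10], then cuts $S$ into $O(g)$ disks of perimeter $O(k)$. Theorems 1.1 and 1.2 follow.

In Section 5 we thicken two crossing curves into a one-holed torus made of faces, following the general plan of [ZZ93, BMR96]. At each vertex we choose one side that is not thickened. When the two curves come from a 5-minimal graph, these choices can be made so that the boundary never touches itself.

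## 2 Preliminaries

**Surfaces and Minors.** We refer to [MT01] for graphs on surfaces. The Euler genus of $S$ is $g=2-\chi(S)=\dim H_1(S;\mathbb Z/2)$. We write $\alpha\cdot\beta$ for the intersection number modulo 2 of two closed curves. If $\alpha\cdot\beta=1$, then neither curve is contractible.

Minors are obtained on $S$ by deleting edges, deleting isolated vertices and contracting non-loop edges. These operations never increase $\mu_G$. Every cycle of a minor of $G$ is homotopic to a cycle of $G$.

We use two standard facts [MT01, Section 5.5]. A graph of face-width at least 2 has a block of the same face-width. In a 2-connected graph of face-width at least 2, every face is a disk bounded by a cycle. It follows that, for $k\ge3$, a $k$-minimal graph is 2-connected, and each of its edges has two distinct endpoints and two distinct incident faces.

**Radial Graph.** The **radial graph** $Q$ of a cellularly embedded graph $G$ has a **vertex node** for each vertex of $G$, a **face node** for each face, and an edge for each corner of a face. It is bipartite. An edge $e=uv$ of $G$ with incident faces $f,f'$ lies in a face $ufvf'$ of $Q$, the **quadrilateral** of $e$. Contracting $e$ collapses this quadrilateral by identifying $u$ with $v$. Deleting $e$ collapses it by identifying $f$ with $f'$.

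The shortest closed walks of $Q$ freely homotopic to $c$ have length $2\mu_G(c)$. In a $k$-minimal graph, every closed walk of $Q$ of length less than $2k$ is therefore contractible. We call a non-contractible closed walk of length $2k$ a **systole**. A systole is a cycle, since a repeated node would split it into two shorter closed walks.

**Medial Graph.** The **medial graph** $M$ is the dual of $Q$. It is connected and 4-regular, and its vertices, called **crossings**, correspond to the edges of $G$. Going straight at every crossing decomposes $M$ into **strands**. A **corner** of a cycle of $M$ is a crossing at which the cycle does not go straight. A **lens** is a closed disk embedded in $S$ and bounded by a cycle of $M$ with at most two corners. Embedded monogons and bigons are lenses.

## 3 Systoles and Bigons in Minimal Graphs

In this section $G$ is $k$-minimal, with $k\ge3$, on an arbitrary closed surface.

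### 3.1 Crossing Systoles

**Lemma 3.1.** *Let $ufvf'$ be the quadrilateral of an edge $e$. There are node-disjoint paths $A$ from $u$ to $v$ and $B$ from $f$ to $f'$ in $Q$, both of length $2k-2$, such that closing either path along either half of the quadrilateral gives a systole.*

*Proof.* The radial graph of $G/e$ has a non-contractible cycle of length at most $2k-2$. This cycle cannot come from a closed walk of $Q$, so it comes from a path $A$ between $u$ and $v$. Closing $A$ through $f$ or through $f'$ gives a non-contractible closed walk of length at most $2k$, hence a systole. Thus $A$ has length $2k-2$ and avoids $f$ and $f'$. The graph $G-e$ provides $B$ in the same way.

Suppose that $A$ and $B$ share a node $z$. It splits $A$ into paths $A_u,A_v$ and $B$ into paths $B_f,B_{f'}$, indexed by their other ends. For $x\in\{u,v\}$ and $y\in\{f,f'\}$, let $W_{xy}$ be the closed walk at $z$ formed by $A_x$, the side $xy$ of the quadrilateral, and $B_y$.

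The lengths of $W_{uf}$ and $W_{vf'}$ add up to $4k-2$, so one of them is contractible. So is one of $W_{uf'}$ and $W_{vf}$. These two contractible walks have an index in common. If it is $x$, then $B$ closed through $x$ is contractible. If it is $y$, then $A$ closed through $y$ is contractible. Both cases are impossible. ∎

Let $\alpha_e$ be $A$ closed through $f$, let $\beta_e$ be $B$ closed through $u$, and put $K_e=\alpha_e\cup\beta_e$. Closing $A$ and $B$ along the diagonals of the quadrilateral instead gives homotopic curves $\alpha_e^\circ$ and $\beta_e^\circ$ that cross exactly once. Hence
$$\alpha_e\cdot\beta_e=1. \tag{1}$$
Moreover, every node of $K_e$ lies on a common systole with each of $u,f,v,f'$. It is therefore within distance $k$ of each of them.

### 3.2 Absence of Bigons

The next lemma adapts to embedded disks the minimal bigon argument of [Sch91, DFL25], which goes back to Steinitz. We give the proof since $S$ may be non-orientable.

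**Lemma 3.2.** *The medial graph of $G$ has no lens.*

*Proof.* Suppose otherwise and choose a lens $L$ containing as few faces of $M$ as possible. An *arc* is a segment of a strand that starts on $\partial L$, enters the interior of $L$, and stops when it first returns to $\partial L$. An arc has no repeated crossing, for it would then contain the boundary of a smaller lens. Thus it cuts $L$ into two disks, each of which must have at least three corners.

An end of the arc at a non-corner point of $\partial L$ adds two corners to the total. An end at a corner of $L$ adds none. Consequently, if there is an arc, then $L$ has two corners, and every arc avoids them and separates one from the other. In particular, no strand enters $L$ at a corner.

If $L$ has fewer than two corners, then it has no arc. As $M$ is connected, $L$ is a face of $M$ of degree one. The corresponding node of $Q$ lies on no cycle, which contradicts Lemma 3.1.

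So $L$ has two corners. Let $e$ be one of them. Exactly one node $z$ of its quadrilateral lies inside $L$; let $o$ be the opposite node. By Lemma 3.1, some systole goes from $o$ to $z$ in two steps along this quadrilateral. Follow it until it first leaves $L$. It does so across an edge of one of the two sides of $L$, say $U$. Let $t$ be the number of crossings on $U$ strictly between $e$ and that edge.

Each of these $t$ crossings starts an arc that separates $z$ from the exit edge, and these arcs are edge-disjoint. The portion of the systole from $o$ to the exit therefore has length at least $t+3$. On the other hand, we can go from $o$ to the same node in $t+1$ steps by following $U$ outside $L$. The two routes are homotopic within a disk neighborhood of $L$. We obtain a non-contractible closed walk shorter than a systole, a contradiction. ∎

**Corollary 3.3.** *Let $D$ be a face of a subgraph of $Q$. If $D$ is an open disk whose facial walk has length $2m$, then $D$ contains at most $\binom m2$ quadrilaterals.*

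*Proof.* Consider the pieces of strands inside $D$. A closed piece, a self-crossing piece, or two pieces crossing twice would give a cycle of $M$ in $D$ with at most two corners, hence a lens. So the pieces are simple paths that pairwise cross at most once. Each of the $2m$ edge sides of the facial walk carries one end of a piece. There are thus $m$ pieces and at most $\binom m2$ crossings. ∎

## 4 Size of Minimal Graphs

The purpose of this section is to prove Theorems 1.1 and 1.2. Let $G$ be $k$-minimal with $n$ edges on a surface of Euler genus $g$.

### 4.1 Cutting the Surface into Small Disks

**Lemma 4.1.** *There is a set of at most $g$ nodes such that every node of $Q$ is within distance $2k$ of one of them.*

*Proof.* Take a maximal family of edges $e_1,\dots,e_r$ such that the graphs $K_{e_i}$ are pairwise disjoint. By (1), the matrix $(\alpha_{e_i}\cdot\beta_{e_j})$ is the identity. The classes of the $\alpha_{e_i}$ are thus independent in $H_1(S;\mathbb Z/2)$, and $r\le g$. Choose a node $p_i$ of the quadrilateral of $e_i$ for each $i$.

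Any node $x$ belongs to the quadrilateral of some edge $e$. By maximality, $K_e$ shares a node $y$ with some $K_{e_i}$. Both $x$ and $p_i$ are within distance $k$ of $y$. ∎

**Proposition 4.2.** *If $g\ge2$, then $Q$ has a subgraph whose faces $D_1,\dots,D_s$ are open disks with the following property. There are integers $j_1,\dots,j_s\in\{3,4\}$ such that the facial walk of $D_i$ has length at most $j_i(4k+1)$, and*
$$\sum_i(j_i-2)\le 4(g-1).$$
*If $g=1$, then $Q$ has a subgraph whose only face is an open disk with a facial walk of length at most $2(4k+1)$.*

*Proof.* Let $F$ be a breadth-first spanning forest of $Q$ rooted at the $r\le g$ nodes of Lemma 4.1. Every path in $F$ has length at most $4k$.

Let $\Lambda$ be the spanning subgraph of $M$ formed by the edges dual to those outside $F$. It is connected, because a forest does not separate $S$. The graph $Q$ has $n$ faces, $2n$ edges and $n+2-g$ nodes. Hence
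$$|E(\Lambda)|-|V(\Lambda)|=r+g-2.$$
Obtain $\Lambda'$ from $\Lambda$ by repeatedly deleting vertices of degree one.

Assume first that $g\ge2$. Then $\Lambda'$ has vertices of degree 3 or 4, which we call branch vertices. Their degrees $j_1,\dots,j_s$ satisfy
$$\sum_i(j_i-2)=2(r+g-2)\le4(g-1).$$
The branch vertices divide $\Lambda'$ into paths, possibly closed. Select one edge on each path, and let $Z$ be the set of edges of $Q$ dual to the selected edges.

Deleting the selected edges from $\Lambda$ leaves one tree for each branch vertex. The faces of $F\cup Z$ are obtained by gluing quadrilaterals along these trees, so they are open disks. The $i$-th facial walk passes along edges of $Z$ exactly $j_i$ times.

Now repeatedly delete the nodes of degree one from $F\cup Z$. The faces remain open disks, and their facial walks no longer backtrack. Such a walk cannot stay in $F$. Between two successive passages along $Z$, it follows a path of $F$. The $i$-th walk therefore has length at most $j_i(4k+1)$.

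If $g=1$, then $r=1$ and $\Lambda'$ is a cycle. We select one of its edges and argue in the same way, with a single face that passes twice along $Z$. ∎

### 4.2 Counting the Edges

*Proof of Theorem 1.1.* The edges of $G$ correspond to the quadrilaterals of $Q$. We apply Corollary 3.3 to the disks of Proposition 4.2, noting that closed walks of $Q$ have even length.

A disk with $j_i=3$ contains at most $\binom{6k+1}2=18k^2+3k$ quadrilaterals. A disk with $j_i=4$ contains at most $\binom{8k+2}{2}\le2(18k^2+3k)$. For $g\ge2$ and $k\ge3$, this gives
$$n\le4(g-1)(18k^2+3k)\le76k^2g.$$
For $g=1$, we get $n\le\binom{4k+1}2\le 9k^2$. ∎

The reduction from triangulations to minimal graphs is that of [DFM26].

*Proof of Theorem 1.2.* Let $T$ be a $k$-irreducible triangulation. A curve can be pushed from the triangles onto their edges, so $T$ has face-width $k$. Let $G$ be a spanning subgraph of $T$ of face-width at least $k$, with as few edges as possible.

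Every edge $e$ of $G$ lies on a non-contractible $k$-cycle of $T$. Pushing the other edges of this cycle into adjacent triangles and contracting $e$ gives a curve that meets $G/e$ only $k-1$ times. Similarly, $G$ has no isolated vertex, since a $k$-cycle of $T$ through such a vertex could be pushed off it. Thus $G$ is $k$-minimal.

A vertex of degree one or two in $G$ would give a lens. By Lemma 3.2 all degrees are at least 3, so $|V(T)|=|V(G)|\le\frac23|E(G)|$. Euler's formula and Theorem 1.1 yield
$$|E(T)|=3(|V(T)|+g-2)\le152k^2g+3g\le153k^2g. \qquad ∎$$

## 5 Splitting Cycles

We now prove Theorem 1.3. Throughout this section $S$ is orientable of genus at least 2. After passing to a minor, we may assume that $G$ is 5-minimal. Systoles then have length 10.

### 5.1 Thickening a Spine

A **spine** is a connected subgraph $K$ of $Q$, of minimum degree at least 2, whose regular neighborhood $N$ is a one-holed torus. The curve $\partial N$ is separating and non-contractible.

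A **chord** is a walk of positive length in $Q$ that has both ends in $K$, and has no other node and no edge in $K$. It is **essential** if it is not homotopic, with fixed ends, to a walk in $K$. An essential chord is **critical** if it has length 3, or if it has length 4 and joins two vertex nodes.

The edges of $K$ divide a neighborhood of each of its vertex nodes into sectors. A **marking** chooses one sector at each vertex node of $K$. It **blocks** a chord if some end of the chord is a vertex node that the chord leaves through the marked sector.

**Lemma 5.1.** *Suppose that every essential chord of a spine $K$ has length at least 3, and that some marking blocks all critical chords. Then $G$ has a cycle homotopic to $\partial N$.*

*Proof.* Let $p:\widehat S\to S$ be the covering associated with $\pi_1(N)$, and put $\widehat G=p^{-1}(G)$. The surface $\widehat S$ is a copy of $N$ with an open annulus attached. Denote by $\widehat K$ the copy of $K$ in it.

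Let $\Phi$ be the set of faces of $\widehat G$ that are face nodes of $\widehat K$, or are joined to a vertex node of $\widehat K$ by a radial edge in an unmarked sector. At each vertex node of $\widehat K$, the radial edges outside the marked sector are consecutive. So $\Phi$ is connected in the dual graph of $\widehat G$. For the same reason, $\widehat K$ is isotopic to a graph $K'$ that stays within the faces of $\Phi$ and the interiors of the edges between them.

Since $\widehat S$ has one end, deleting $\Phi$ from the dual graph leaves exactly one infinite component $Y$. The set $X$ of the other faces is finite, contains $\Phi$, and is connected in the dual graph. The edges between $X$ and $Y$ form a finite non-empty subgraph with even degrees, which contains a cycle $C$.

This cycle lies in the open annulus $\widehat S\setminus K'$, so it separates $\widehat S$. By their connectedness, $X$ and $Y$ lie on opposite sides of it. Hence $C$ separates $K'$ from infinity, and $p(C)$ is homotopic to $\partial N$. It remains to show that $p$ is injective on the vertices of $C$.

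Every edge of $C$ borders a face of $\Phi$. Each vertex $y$ of $C$ is thus the end of a radial walk $W_y$ of one of two forms:

- $(f,y)$, where $f$ is a face node of $\widehat K$;
- $(x,f,y)$, where $x$ is a vertex node of $\widehat K$ and the first edge lies in an unmarked sector.

Suppose that $p(y)=p(y')$ with $y\ne y'$, and set $W=p(W_y)\cdot p(W_{y'})^{-1}$. If $W$ were homotopic to a walk in $K$, its lift from the origin of $W_y$ would end at the origin of $W_{y'}$. Uniqueness of lifts would then give $y=y'$.

Cutting $W$ at its visits to $K$ therefore produces an essential chord, of length at least 3. As $W$ has length at most 4, this chord is critical. Moreover, each of its ends that is a vertex node is an end of $W$, and is left through an unmarked sector. So the chord is not blocked, a contradiction. ∎

### 5.2 Spines Made of Two Systoles

We shall use the following observation.

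> (∗) A walk of length at most 4 with both ends on a systole is homotopic to a subpath of that systole which is no longer than the walk.

Indeed, the walk and the shorter subpath between its ends form a closed walk of length at most 9, which is contractible. If the walk were shorter than this subpath, it would shorten the systole.

Let $\alpha,\beta$ be systoles such that $\alpha\cdot\beta=1$ and $\alpha\cap\beta$ is a path of positive length. Their union $K$ is a spine, since its regular neighborhood is orientable, has Euler characteristic $-1$, and carries a non-trivial intersection form.

Call a chord **short** if it is essential and has length at most 4. By (∗), a short chord has one end on the open path $\alpha\setminus\beta$ and the other on the open path $\beta\setminus\alpha$. Its **position** is its pair of ends. Its **type** records the side by which it leaves $\alpha$ and the side by which it leaves $\beta$. At the nodes of these two open paths, marking a sector amounts to choosing a side.

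**Lemma 5.2.** *Let $P,P'$ be short chords whose ends are at distance $d$ along $\alpha\setminus\beta$ and at distance $d'$ along $\beta\setminus\alpha$. If $|P|+|P'|+d+d'<10$, then $P$ and $P'$ have the same type.*

*Proof.* The two chords and the two connecting subpaths form a closed walk $W$. If the chords leave $\alpha$ by different sides, then $W\cdot\alpha=1$, so $W$ has length at least 10. The same holds for $\beta$. ∎

In particular, short chords with the same position have the same type. A single vertex node can thus be marked so as to block all chords at one position ending there.

We distinguish two cases according to the following condition.

> (L) There are two systoles with intersection number 1 that share a path of length 3.

### 5.3 The Long Overlap Case

**Proposition 5.3.** *If (L) holds, then some spine satisfies the hypotheses of Lemma 5.1.*

*Proof.* Among the pairs $\alpha,\beta$ as in (L), choose one with the most common edges. Consider the maximal subpaths of $\alpha$ with no edge and no interior node in $\beta$. Their total length is at most 7.

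If there are two or more, one of them has length at most 3. By (∗), we can replace it with a homotopic subpath of $\beta$ that is no longer. The result is a systole that still satisfies (L) with $\beta$ and has more edges in common with it, which is impossible. So $\alpha\cap\beta$ is a path, of some length $\omega\ge3$, and $K=\alpha\cup\beta$ is a spine.

Put $\ell=10-\omega$. Let $a_0,\dots,a_\ell$ and $b_0,\dots,b_\ell$ be the remaining paths of $\alpha$ and $\beta$, with $a_0=b_0$ and $a_\ell=b_\ell$. A short chord $P$ from $a_i$ to $b_j$ forms a non-contractible closed walk with each of the four paths of $K$ between its ends. Therefore
$$10-|P|\le i+j\le 2\ell-10+|P|,\qquad |i-j|\le|P|. \tag{2}$$
In particular $|P|\ge\omega\ge3$. If $\omega\ge5$, there is no short chord.

If $\omega=4$, every short chord has length 4 and satisfies $i+j=6$. Distinct positions then have no common end, and we block each critical position at one of its ends.

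Suppose that $\omega=3$. The ends of the common path are a vertex node and a face node, and we may assume that $a_0$ is the vertex node. By (2), the critical chords of length 4 have positions $(i,j)$ among
$$(2,6),\ (2,4),\ (4,4),\ (4,2),\ (6,2).$$
These pairs are the edges of the path $b_6\,a_2\,b_4\,a_4\,b_2\,a_6$. The chords of length 3 have positions among
$$(2,5),\ (4,3),\ (5,2),\ (3,4),$$
and their vertex ends are $a_2,a_4,b_2,b_4$, respectively.

For each position that carries a chord of length 3, mark its vertex end so as to block that chord. Any critical chord of length 4 at the same vertex node has its other end adjacent, along $K$, to the other end of this chord. Since $3+4+1<10$, it is blocked as well by Lemma 5.2.

The critical positions that remain form a forest on nodes not yet marked. Root each of its trees, and block each position at its end farther from the root. All other marks are arbitrary. ∎

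### 5.4 The Short Overlap Case

**Proposition 5.4.** *If (L) fails, then for every edge $e$ the spine $K_e$ satisfies the hypotheses of Lemma 5.1.*

*Proof.* The systoles $\alpha_e$ and $\beta_e$ meet exactly along one edge of $Q$, so Section 5.2 applies. Write the paths of Lemma 3.1 as
$$A=(a_{-4},\dots,a_4),\qquad B=(b_{-4},\dots,b_4).$$
The nodes $a_{\pm4}$ and $b_{\pm4}$ are those of the quadrilateral of $e$. The node $a_i$ is a vertex node when $i$ is even, and $b_j$ is a vertex node when $j$ is odd.

Label the sides of $\alpha_e^\circ$ by $\delta=\pm1$, so that in the quadrilateral $b_{4\delta}$ is on side $\delta$. Likewise, label the sides of $\beta_e^\circ$ by $\varepsilon=\pm1$, so that $a_{4\varepsilon}$ is on side $\varepsilon$. The type of a short chord $P$ is then a pair $(\varepsilon(P),\delta(P))$.

**Claim 5.5.** *There is no essential chord of length less than 3. The position $(i,j)$ of a critical chord from $a_i$ to $b_j$ is one of the following, with independent signs.*

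| Length | Position | Type |
|---|---|---|
| 3 | $(\pm1,\pm1)$ | $(\operatorname{sgn} i,\operatorname{sgn} j)$ |
| 3 | $(0,0)$ | any |
| 4 | $(\pm2,\pm1)$ | $(\operatorname{sgn} i,\operatorname{sgn} j)$ |
| 4 | $(0,\pm1)$ or $(0,\pm3)$ | any |

*Proof of the claim.* Let $P$ be a short chord at position $(i,j)$. For signs $\varepsilon,\delta$, let $W$ be the closed walk formed by $P$, the subpath of $A$ from $a_i$ to $a_{4\varepsilon}$, the side $a_{4\varepsilon}b_{4\delta}$ of the quadrilateral, and the subpath of $B$ from $b_{4\delta}$ to $b_j$. It is non-contractible because $P$ is essential, and its length is $|P|+9-\varepsilon i-\delta j$. Hence
$$|i|+|j|\le|P|-1,$$
and the two sides have the same parity.

Suppose that equality holds, and choose the signs so that $\varepsilon i=|i|$ and $\delta j=|j|$. Then $W$ is a systole. It shares a path of length $5-|i|$ with the systole obtained by closing $A$ through $b_{4\delta}$. Their intersection number is 1 exactly when $\delta(P)\ne\delta$. Since (L) fails, $|i|\le2$ implies $\delta(P)=\delta$. Symmetrically, $|j|\le2$ implies $\varepsilon(P)=\varepsilon$.

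When a coordinate is zero, both choices of its sign are allowed. So equality is impossible if one coordinate is zero and the other has absolute value at most 2. This excludes the lengths 1 and 2, as well as the positions $(\pm2,0)$ and $(0,\pm2)$ for length 3. The remaining cases, with $i$ even and $j$ odd for length 4, are those of the table. ∎

We now define a sign $\sigma$.

- If there is a chord of length 3 at a position $(i,j)\in\{\pm1\}^2$, put $\sigma=ij$. This does not depend on the chord. Indeed, two such chords with different products would have different types, contradicting Lemma 5.2 since $3+3+2<10$.
- Otherwise, if there is a critical chord $P$ at $(0,1)$, put $\sigma=\varepsilon(P)$.
- Otherwise, put $\sigma=1$.

For $j=\pm1$, mark side $\sigma j$ at $b_j$ and side $j$ at $a_{-2\sigma j}$. The mark at $b_j$ blocks the chords at $(\pm1,j)$ and at $(2\sigma j,j)$. The mark at $a_{-2\sigma j}$ blocks those at $(-2\sigma j,j)$. Next, mark $b_{3}$ and $b_{-3}$ so as to block the positions $(0,3)$ and $(0,-3)$.

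It remains to deal with $(0,0)$, $(0,1)$ and $(0,-1)$, and the node $a_0$ is still unmarked. If there is a critical chord at $(0,0)$, we block it at $a_0$. By Lemma 5.2 this blocks all three positions.

Otherwise, we observe that one of $(0,1)$ and $(0,-1)$ is already empty or blocked. In the first case of the definition of $\sigma$, the chords at $(0,j)$ have the type of the chord at $(i,j)$ by Lemma 5.2, so they are blocked at $b_j$. In the other two cases, the position $(0,1)$ is empty or blocked at $b_1$. We use $a_0$ to block the other position. All other marks are arbitrary. ∎

*Proof of Theorem 1.3.* By Propositions 5.3 and 5.4 and Lemma 5.1, a 5-minimal minor of the given graph has a cycle homotopic to the boundary of a one-holed torus in $S$. The given graph has a cycle in the same homotopy class. Since homotopic non-contractible simple closed curves are isotopic, this cycle also bounds a one-holed torus. As $S$ has genus at least 2, it is a splitting cycle. ∎
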